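\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\title{Knots, Instantons, and Octonionic Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherkis conjectured a one-to-one correspondence between solutions of the Haydys-Witten equations and octonionic (G2) monopoles. We prove it for static configurations with any number of straight parallel knot strands, when the Nahm pole consists of $L$ copies of one irreducible representation. Nondegenerate Haydys-Witten solutions of rank $n$ and knot charge $k$ correspond to rank $L$ monopoles of Dirac charge $n$ and instanton number $k$. Both are classified by the same matrix polynomials. The proof constructs the seven-dimensional model solution, whose existence was left open, and shows that nondegeneracy cannot be omitted.
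\end{abstract}

\section{Introduction}

This note proves a case of the duality proposed by Cherkis \cite{Ch} between the Haydys-Witten equations \cite{Ha,Wi} and the octonionic monopole equation $*(\psi^{(4)}\wedge F_A)=-D\Phi$. A brane argument in \cite[Sec.~6]{Ch} predicts the following dictionary.
\begin{center}
\begin{tabular}{l|l}
Five dimensions & Seven dimensions\\ \hline
rank $n$ & Dirac singularity of charge $n$\\
Nahm pole with $L$ irreducible blocks & rank $L$\\
knot & instanton ending on the singularity
\end{tabular}
\end{center}
That paper singles out the static solutions that are invariant along a straight knot, and leaves their existence in seven dimensions open. We construct and classify these solutions on both sides, for Nahm poles with blocks of equal size, and obtain the predicted bijection.

Each side has been studied on its own. In five dimensions, Gaiotto and Witten \cite{GW} proposed a holomorphic description of such solutions in terms of small sections. For an irreducible Nahm pole it was established by He and Mazzeo \cite{HM} over compact surfaces, and over the plane in rank two by Dimakis \cite{Di} and Sun \cite{Su}. An irreducible pole has $L=1$, where the dual monopole is abelian, so a test of the duality needs reducible poles. In seven dimensions there are symmetric and singular examples due to Oliveira \cite{Ol}, and results on the large mass limit \cite{Li2,FO}. The relation of Dirac singularities to Hecke modifications is developed in \cite{KW,No,CH,HW}. The construction closest to ours is Li's Hermitian Yang-Mills connection on $\C^3$ with instantons along an axis \cite{Li1}. Like it, ours uses an approximate solution and a barrier, a method found in \cite{Ni}. We know of no earlier proof of the correspondence in the presence of a knot.

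Sections~\ref{S:HW} and~\ref{S:Mon} fix the boundary conditions, which \cite{Ch} specifies only in part. Section~\ref{S:Poly} introduces the common holomorphic data and states the theorem. After collecting analytic tools in Section~\ref{S:Tools}, we prove it in Sections~\ref{S:Seven} and~\ref{S:Five}. The last section lists what remains open.

\section{Haydys-Witten Equations with Straight Knots}\label{S:HW}

Fix integers $m,L\geq1$ and put $n=mL$. The three-manifold is $\R^3$, the strands run along $q_3$, and $q=q_1-iq_2$. As in \cite{Ch}, we set $D_t=D_{q_3}=0$. Both systems then take the form
\begin{equation}\label{E:main}
[\D_j,\D_l]=0,\qquad \sum_{j=1}^3[\D_j,\D_j^\dagger]=0.
\end{equation}
For the Haydys-Witten system these are the extended Bogomolny equations \cite{Wi,GW}, on a rank $n$ Hermitian bundle over $\C_q\times(0,\infty)_y$, with
\begin{equation}\label{E:five}
\D_1=2D_{\bar q},\qquad \D_2=\varphi,\qquad \D_3=D_y-\psi .
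\end{equation}
The complex field $\varphi$ and the Hermitian field $\psi$ make up the three components of the self-dual form $B$.

Let $\omega_0,\dots,\omega_{m-1}$ and $e_1,\dots,e_L$ be the standard bases of $\C^m$ and $\C^L$. On $\C^m\otimes\C^L$ define
\[
t_0\omega_j=\left(\tfrac{m-1}{2}-j\right)\omega_j,\qquad t_-\omega_j=\sqrt{(j+1)(m-j-1)}\;\omega_{j+1}.
\]
The fields $A=0$, $\varphi=t_-/y$, $\psi=t_0/y$ solve \eqref{E:main}. This is the Nahm pole with $L$ blocks of size $m$. For a finite set $Q\subset\C$ write $\varrho(q)=\min(1,\operatorname{dist}(q,Q))$. We impose three conditions.

\begin{itemize}
\item[(N1)] For some finite $Q$ and positive constants $c,C,N,\epsilon$, there is a unitary frame over the collar $y<\delta(q):=c\varrho^N$ in which
\[
|A_y|+|\varphi-t_-/y|+|\psi-t_0/y|\leq Cy^{-1}(y/\delta)^\epsilon,
\]
and $A_q\to0$ as $y\to0$, locally uniformly on $\C\setminus Q$.
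\item[(N2)] $|\varphi|+|\psi|\leq C(1+|\log y|)/y$ everywhere.
\end{itemize}
The frame in (N1), taken up to gauge transformations that tend to the identity at $y=0$, is the \emph{framing}. Section~\ref{S:Five} shows that it determines \emph{small sections} $\sigma_1,\dots,\sigma_L$ over $q\notin Q$. They are annihilated by $\D_1$ and $\D_3$ and satisfy $y^{-(m-1)/2}\sigma_i\to\omega_0\otimes e_i$ as $y\to0$. The last condition fixes the sign of the knot charges.
\begin{itemize}
\item[(N3)] The small sections extend smoothly across $Q\times(0,\infty)$.
\end{itemize}

A framed solution satisfying (N1)--(N3) is a \emph{knot solution}. Let $S=(\varphi^j\sigma_i)_{0\leq j<m,\,1\leq i\leq L}$. The \emph{strands} are the zeros of $\det S$ in the $q$-plane, and the \emph{knot charge} is their number, with multiplicity. The solution is \emph{nondegenerate} if the vectors $\varphi^j\sigma_i$, with all $j\geq0$ allowed, span every fiber.

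\section{Model Monopoles}\label{S:Mon}

On the seven-dimensional side put $p=p_1+ip_2$, $s=p_3$ and $r=(|p|^2+s^2)^{1/2}$. Let $Z=\{r=0\}$ and $\Psi=-i\Phi$. By \cite[Sec.~6]{Ch}, the monopole equation on a rank $L$ bundle over $(\C^2\times\R)\setminus Z$ is \eqref{E:main} with
\begin{equation}\label{E:seven}
\D_1=2D_{\bar q},\qquad \D_2=2D_{\bar p},\qquad \D_3=D_s-\Psi .
\end{equation}
We require positive Dirac charges along $Z$, and a central charge $m$ far from it.
\begin{itemize}
\item[(M1)] $\Psi\geq0$, and $|\Psi-\frac{m}{2r}|\leq Cr^{-1}(1+r)^{-\epsilon}$ for some $C$ and $0<\epsilon<1$.
\end{itemize}
Section~\ref{S:Seven} shows that under (M1) the connections on the slices $\C^2\times\{s\}$ converge, as $s\to\pm\infty$, to anti-self-dual connections $A_\pm$.
\begin{itemize}
\item[(M2)] $A_-$ is flat and $A_+$ has finite action.
\end{itemize}
A \emph{model monopole} is a solution satisfying (M1) and (M2), framed by a parallel unitary frame $e=(e_1,\dots,e_L)$ of $A_-$. Its \emph{instanton number} is that of $A_+$.

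\section{Polynomials and the Correspondence}\label{S:Poly}

Let $\mathcal P$ be the set of $L\times L$ matrix polynomials
\[
P(q,p)=p^m+\sum_{j<m}a_j(q)p^j,\qquad \det P=p^n,
\]
whose coefficients $a_j$ are rational in $q$ and regular at $q=\infty$. For fixed $q$ these are the familiar coordinates on a slice in the affine Grassmannian \cite{MV}. The relation of instantons to rational curves in that Grassmannian is due to Atiyah \cite{At}.

The space $V_P=\C(q)[p]^L/P\,\C(q)[p]^L$ has dimension $n$ over $\C(q)$. Let $\varphi$ be multiplication by $p$, and let $\sigma_i$ be the class of $e_i$. Then $\varphi^n=0$, and $S=(\varphi^j\sigma_i)_{j<m}$ is a basis.

A \emph{lattice} is a finitely generated $\varphi$-invariant $\C[q]$-submodule $\Lambda\subset V_P$ containing the $\sigma_i$. We regard it as a vector bundle on $\PP^1$, using the frame $S$ near $q=\infty$. Its degree is the number of zeros of $\det S$. The smallest lattice, $\Lambda_P$, is generated by all the $\varphi^j\sigma_i$.

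\begin{theorem}
Consider solutions up to gauge transformations preserving the framing.
\begin{itemize}
\item[(a)] Model monopoles are in bijection with polynomials $P\in\mathcal P$. The instanton number is $\deg\Lambda_P$, and $\tr\Psi=n/2r$. Near all but finitely many points of $Z$, the Hermitian metric is uniformly equivalent to that of a sum of Dirac monopoles. Their nonzero charges are the sizes of the Jordan blocks of $\varphi$ on $V_P$.
\item[(b)] Knot solutions are in bijection with pairs $(P,\Lambda)$, where $P\in\mathcal P$ and $\Lambda\subset V_P$ is a lattice. The knot charge is $\deg\Lambda$. The solution is nondegenerate exactly when $\Lambda=\Lambda_P$.
\item[(c)] Hence, for every $k$, nondegenerate knot solutions of knot charge $k$ are in bijection with model monopoles of instanton number $k$. The strands lie at those $q$ for which $\{q\}\times\C$ is a jumping line of $A_+$.
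\end{itemize}
\end{theorem}

\subsection*{Two Examples}

For $L=2$, take a rational function $\beta(q)$ with $k$ poles, all finite, and set
\[
P=\begin{pmatrix}p^m&\beta p^{m-1}\\0&p^m\end{pmatrix}.
\]
Then $\Lambda_P$ is generated by $S$ and $\beta\varphi^{m-1}\sigma_1$, and has degree $k$. Adding diagonal entries $p^m$, we see that for $L\geq2$ every charge and every configuration of strands occurs.

For $L=1$ the only polynomial is $p^n$, so the only model monopole is the abelian Dirac monopole. There are nevertheless lattices of every degree $k\geq0$, such as those with basis $q^{-d_j}\varphi^j\sigma_1$, where $0\leq d_0\leq\dots\leq d_{n-1}$. In this basis $\varphi$ has entries $q^{d_{j+1}-d_j}$, which is the knot singularity of \cite[Sec.~2]{Ch}. So no bijection matching the charges can include the degenerate solutions. This makes precise the difficulty with $L=1$ anticipated in \cite{Ch}.

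\section{Hermitian Metrics}\label{S:Tools}

A \emph{system} is a vector bundle with commuting operators of the form \eqref{E:five} or \eqref{E:seven}. In this section $x$ stands for $y$ or $s$, and $\Psi$ for either Hermitian field. Take a local frame annihilated by the differential operators among the $\D_j$. A Hermitian metric is then a positive matrix $H$, which determines the unitary fields. In particular $\Psi=\frac12H^{-1}\partial_xH$. The second equation in \eqref{E:main} becomes
\[
\mu(H):=4\sum_z\partial_{\bar z}(H^{-1}\partial_zH)+\partial_x(H^{-1}\partial_xH)-[\varphi,\varphi^\dagger]=0 .
\]
Here $z=q$ in case \eqref{E:five}, while $z=q,p$ and $\varphi=0$ in case \eqref{E:seven}. Note that $\tr\mu(H)=\Delta\log\det H$, with $\Delta$ the Euclidean Laplacian. We measure distance by $d(H,K)=\|\log(K^{-1}H)\|$, in the operator norm.

Adjoining circle coordinates lifts a system to a holomorphic bundle over a flat K\"ahler threefold. There $\mu=0$ is the Hermitian Yang-Mills equation, and three known facts apply.
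\begin{itemize}
\item[(F1)] On a compact K\"ahler manifold with boundary, this equation has a unique solution with any given smooth boundary metric \cite{Do2}. By uniqueness, data invariant along the circles give an invariant solution.
\item[(F2)] A solution on a ball at bounded distance from a reference metric has all derivatives bounded on a smaller ball. The bounds depend only on that distance and on bounds for the reference data \cite[Prop.~1]{BS}, \cite{JW}.
\item[(F3)] By the Gauss-Codazzi formula, a scalar lower bound on $\mu$ passes to subsystems, and a scalar upper bound passes to quotients.
\end{itemize}

The first two lemmas are versions of standard arguments.

\begin{lemma}\label{L:comp}
Let $f$ be a morphism from a system with metric $H$ to one with metric $K$. If $\mu(H)\leq\kappa_1$ and $\mu(K)\geq\kappa_2$, then $\Delta\log\|f\|^2\geq\kappa_2-\kappa_1$ weakly where $f\neq0$. In particular, the distance between two solutions is subharmonic.
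\end{lemma}
\begin{proof}
At a given point of the lift, take a holomorphic section $v$ that attains $\|f\|$ and has $\nabla^Hv=0$ there. At that point $\Delta\log|v|_H^2\leq\kappa_1$ and $\Delta\log|fv|_K^2\geq\kappa_2$. The function $\log|fv|_K^2-\log|v|_H^2$ touches $\log\|f\|^2$ from below. So the inequality holds in the barrier sense, and hence weakly.
\end{proof}

\begin{lemma}\label{L:exist}
Let $K$ be a metric on a system of rank $l$ over a Euclidean domain, and let $D$ be a solution on its determinant. Suppose a smooth function $w$ satisfies $|\log(\det K/D)|\leq w$, and either $\mu(K)\geq\Delta w$ everywhere or $\mu(K)\leq-\Delta w$ everywhere. Then there is a solution $H$ with $\det H=D$ and $d(H,K)\leq lw$.
\end{lemma}
\begin{proof}
Exhaust the domain by smooth compact subdomains. On each, use (F1) with boundary value $(D/\det K)^{1/l}K$. The resulting $H_i$ has determinant $D$. In the first case, Lemma~\ref{L:comp} and the maximum principle give $K\leq e^wH_i$. The eigenvalues of $K^{-1}H_i$ are thus at least $e^{-w}$, and their product is at most $e^w$. So each is at most $e^{lw}$. The second case is symmetric. By (F2) a subsequence converges.
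\end{proof}

\begin{lemma}\label{L:higgs}
Let $H$ be a solution on a ball of radius $\rho$. Let $K$ be a metric independent of $x$, with $d(H,K)\leq M$ and $\mu(K)\leq\kappa\rho^{-2}$, where $\kappa\geq0$. Then $\|\Psi\|\leq C(M+\kappa)/\rho$ at the center.
\end{lemma}
\begin{proof}
Put $\xi=\log(K^{-1}H)$, with eigenvalues $\xi_a$, and $\xi_{ab}=\xi_b-\xi_a$. On the lift, pairing $\mu(H)-\mu(K)$ with $\xi$ gives the standard identity (see \cite{Si})
\[
\tfrac12\Delta\tr\xi^2+\tr\xi\mu(K)=4\sum_{z,a,b}|(\nabla^K_z\xi)_{ab}|^2\,\frac{e^{\xi_{ab}}-1}{\xi_{ab}} .
\]
Keep only the complex coordinate with real part $x$. As $\partial_x\xi$ is Hermitian, its contribution is
\[
\sum_{a,b}|(\partial_x\xi)_{ab}|^2\frac{\sinh\xi_{ab}}{\xi_{ab}}\geq\sum_{a,b}|(\partial_x\xi)_{ab}|^2\frac{2\cosh\xi_{ab}-2}{\xi_{ab}^2}=4\tr\Psi^2 .
\]
We have $\tr\mu(K)=-\Delta\tr\xi$ and $\kappa\rho^{-2}-\mu(K)\geq0$. Integrating against a cutoff therefore bounds the mean of $|\mu(K)|$ on a smaller ball by $C(M+\kappa)\rho^{-2}$. Integrating the identity then bounds the mean of $\tr\Psi^2$ on the half-size ball by $C(M+\kappa)^2\rho^{-2}$. Finally, $2\|\Psi\|$ is the limit of $d(H(x+\eta),H(x))/\eta$ as $\eta\downarrow0$. It is subharmonic by Lemma~\ref{L:comp}, and the mean value inequality applies.
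\end{proof}

\section{Seven Dimensions}\label{S:Seven}

We use coordinates $q=z_1/z_0$, $p=z_2/z_0$ on $\PP^2$, with $\ell_\infty=\{z_0=0\}$. Recall \cite{Uh,Do1} that framed finite action instantons on $\C^2$ are in bijection with holomorphic bundles on $\PP^2$ trivialized on $\ell_\infty$. The instanton number is $c_2$. The instanton metric is smooth on $\PP^2$, and the trivialization is unitary for it.

\begin{lemma}\label{L:liouville}
Let $u\geq0$ be subharmonic on $\C^2\times\R$ minus finitely many planes $\{p=0,\ s=\mathrm{const}\}$. If $u\leq C\log(1+|p|^{-\epsilon})$ for $p\neq0$, then $u=0$.
\end{lemma}
\begin{proof}
At small distance $\rho$ from the planes, the mean value inequality gives $u=O(|\log\rho|)=o(1/\rho)$. The planes have codimension three, so $u$ extends subharmonically across them. Its mean over a ball tends to zero as the radius grows.
\end{proof}

\subsection*{From a Monopole to a Polynomial}

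The $\D_3$-parallel sections over $\pm s>0$ form holomorphic bundles $E^\pm$ on $\C^2$, identified over $p\neq0$. Put
\[
\tilde E^+=p^{-m}E^+,\qquad \tilde H=(r-s)^mH .
\]
The function $\log(r-s)$ is harmonic, and $(r-s)(r+s)=|p|^2$. So $\tilde H$ is a solution on the system glued from $E^-$ and $\tilde E^+$, with Higgs field $\Psi-m/2r$.

Integrating (M1) in $s$ gives limiting metrics $H_-$ on $E^-$ and $H_+$ on $\tilde E^+$, with
\begin{equation}\label{E:limits}
d(\tilde H,H_\pm)\leq C\log(1+r^{-\epsilon})\qquad\text{for }\pm s\geq0 .
\end{equation}
By (F2) the convergence is smooth on compact sets. The limits are the anti-self-dual connections $A_\pm$. Applying \eqref{E:limits} at $s=0$, we get
\begin{equation}\label{E:pbound}
d(H_+,H_-)+d(\tilde H,H_-)\leq C\log(1+|p|^{-\epsilon}).
\end{equation}

By (M2), $E^-=\Oo^L$ with $H_-=1$ in the frame $e$, and $\tilde E^+$ extends to a bundle $\E$ on $\PP^2$. Since $\Psi\geq0$, norms of parallel sections are nondecreasing in $s$. Riemann's extension theorem then gives $E^+\subset E^-$. Likewise, \eqref{E:pbound} gives $p^NE^-\subset E^+$ for some $N$.

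The closures $\ell_q$ of the lines $\{q\}\times\C$ form a pencil together with $\ell_\infty$. So $\E$ is trivial on all but finitely many of them. On such a line, \eqref{E:pbound} shows that $e$ extends to a unitary frame at $p=\infty$. Let $f=eg$ be the global frame of $\E|_{\ell_q}$ that agrees with $e$ there. Since $p^mf$ lies in $E^+\subset E^-$, the matrix $P=p^mg$ is a monic polynomial of degree $m$ in $p$. Also $\det g$ is a polynomial in $1/p$ without zeros, so $\det P=p^n$.

The sheaf $E^-/E^+$ is coherent over the $q$-plane, and torsion-free by Hartogs' theorem. It is therefore a vector bundle. At each $q$ considered above, its fiber is $\C[p]^L/P\,\C[p]^L$, with basis $(p^je_i)_{j<m}$. By Cramer's rule the coefficients $a_j$ are meromorphic, with poles only at the exceptional lines.

As $q\to\infty$ we have $\ell_q\to\ell_\infty$, so the Gram matrix of $f$ stays bounded. By \eqref{E:pbound}, $g$ is then bounded on $|p|=1$, and the $a_j$ are bounded. Thus $P\in\mathcal P$. Since the quotient is torsion-free,
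\begin{equation}\label{E:kernel}
E^+=\ker(\Oo^L\to\Lambda_P).
\end{equation}

\subsection*{Uniqueness}

By \eqref{E:kernel}, two model monopoles with the same $P$ are metrics on the same system. Both satisfy \eqref{E:pbound} with $H_-=1$. Their distance vanishes by Lemmas~\ref{L:comp} and~\ref{L:liouville}.

\subsection*{The Instanton of a Polynomial}

Now let $P\in\mathcal P$ be given. Put $E^-=\Oo^L$ and $H_-=1$, and define $E^+$ by \eqref{E:kernel}. This kernel is reflexive, hence locally free, and it contains $p^nE^-$. Set $g=p^{-m}P$, and choose $R\geq1$ so that the $a_j$ have no poles in $|q|\geq R$.

The bundle $\tilde E^+=p^{-m}E^+$ has the frame $e$ on $p\neq0$, and the frame $f=eg$ wherever the $a_j$ are regular. Extend it to a bundle $\E_P$ on $\PP^2$, using $e$ on $\{z_2\neq0\}$ and $f$ on $\{R|z_0|<|z_1|\}$. The transition matrix $g$ is holomorphic in $1/q$ and $1/p$, and equals $1$ on $\ell_\infty$. So $\E_P$ is trivialized on $\ell_\infty$. Let $H_+$ be its instanton metric. As $\det g=1$, the function $\log\det H_+$, computed in the frame $e$, is harmonic on $\C^2$ and vanishes at infinity. Hence $\det H_+=1$.

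The same frames extend $\tilde E^+$ to $\PP^1\times\PP^1$. The two extensions have the same pullback to a common blow-up, and so the same $c_2$. On $\PP^1\times\PP^1$ the bundle is the kernel of a surjection $\Oo(0,m)^L\to\Lambda_P$, and it has $c_1=0$. Riemann-Roch gives
\[
L-c_2=L(m+1)-(n+\deg\Lambda_P),\qquad\text{so}\qquad c_2(\E_P)=\deg\Lambda_P .
\]

We need two estimates, both uniform in $q$. First, in the frame $e$,
\begin{equation}\label{E:far}
|\nabla^i(H_+-1)|\leq C|p|^{-1-i}\qquad (|p|\geq1,\ i\leq2).
\end{equation}
For $|q|\leq2R|p|$ this holds because $H_+-1$ is smooth in $(1/p,q/p)$ and vanishes on $\ell_\infty$. Elsewhere, use the frame $f$ and the coordinates $(1/q,p/q)$ in the same way, and note that $g^{\pm1}-1$ obeys \eqref{E:far}.

Second, put $N=n+1$, so that $p^NE^-\subset\tilde E^+$ and $p^N\tilde E^+\subset E^-$. For $|p|\leq2$, the matrix of $|p|^{2N}H_+$ in the frame $e$ is bounded with its derivatives. So are the matrices of $H_+$, $H_+^{-1}$ and $|p|^{2N}H_-$ in frames of $\tilde E^+$. Here we use $f$ for $|q|\geq2R$, and finitely many local frames elsewhere.

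\subsection*{The Model Solution}

On the system glued from $E^-$ and $\tilde E^+$, define
\[
K_0=(r-s)^NH_-+(r+s)^NH_+,\qquad K=\frac{K_0}{(r-s)^N+(r+s)^N}.
\]
The first summand of $K_0$ is a solution on the system glued from $E^-$ and $p^{-N}E^-$. The second is a solution on the system glued from $p^{-N}\tilde E^+$ and $\tilde E^+$. Our system embeds diagonally in their sum, so $\mu(K_0)\geq0$ by (F3). The denominator is smooth, positive and homogeneous in $(p,s)$. Therefore $\mu(K)\geq-Cr^{-2}$ everywhere.

For $s\geq0$ write $K=H_++\Theta$. Then $\Theta=\chi\,|p|^{2N}(H_--H_+)$, where $\chi$ is smooth and homogeneous of degree $-2N$ in $(p,s)$. The two estimates above give
\[
|\nabla^i\Theta|\leq C(1+|p|)^{2N-1-i}r^{-2N}\qquad(r\geq2,\ i\leq2).
\]
Since $\mu(H_+)=0$, it follows that $d(K,H_+)=O(r^{-1})$ and $\mu(K)=O(r^{-3})$ for $r\geq2$. For $r\leq2$ we have $\frac12H_+\leq K\leq Cr^{-2N}H_+$. The same bounds hold for $s\leq0$ with $H_-$ in place of $H_+$. Altogether,
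\[
\mu(K)\geq-\frac{C}{r^2(1+r)},\qquad d(K,H_\pm)\leq C\log(1+r^{-1})\quad(\pm s\geq0).
\]

The function $w=\log(1+r^{-1/2})$ satisfies $-\Delta w\geq\frac14r^{-2}(1+r^{1/2})^{-1}$. So Lemma~\ref{L:exist} applies with $D=1$ and a large multiple of $w$. It gives a solution $\tilde H$ with $\det\tilde H=1$, satisfying \eqref{E:limits} and \eqref{E:pbound} with $\epsilon=\frac12$. Put $H=(r-s)^{-m}\tilde H$. Then $\tr\Psi=n/2r$, and (M2) holds.

To prove that $\Psi\geq0$, compare $H$ with its translate $H_\eta(s)=H(s+\eta)$, where $\eta>0$. Because $E^+\subset E^-$, the identity over $p\neq0$ extends to a morphism $\iota$ from the translated system to the original one. By Lemma~\ref{L:comp}, $u=\max(0,\log\|\iota\|^2)$ is subharmonic off two planes. The factor $(r-s)^{-m}$ increases with $s$, so \eqref{E:pbound} gives $u\leq C\log(1+|p|^{-1/2})$. By Lemma~\ref{L:liouville}, $H\leq H_\eta$. Hence $0\leq\Psi\leq n/2r$.

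It remains to check the decay in (M1). Take a point with $r$ large and $\pm s\geq0$. On the ball of radius $r/4$ about it, \eqref{E:limits} and \eqref{E:pbound} give $d(\tilde H,H_\pm)\leq Cr^{-1/2}$. Lemma~\ref{L:higgs} with $\kappa=0$ yields $|\Psi-m/2r|\leq Cr^{-3/2}$. So $H$ is a model monopole, and by construction its polynomial is $P$.

Finally, put $P$ in Smith normal form $\operatorname{diag}(p^{\nu_i})$ over the localization of $\C(q)[p]$ at $p=0$. The nonzero $\nu_i$ are the Jordan block sizes of $\varphi$. Near all but finitely many points of $Z$ this gives a frame $e_i'$ of $E^-$ such that $p^{\nu_i}e_i'$ is a frame of $E^+$. In the frame $e'$, the Dirac metric $\operatorname{diag}((r-s)^{-\nu_i})$ is a solution. Its distance from $H$ is subharmonic and, by \eqref{E:limits}, is $O(|\log r|)$. This distance therefore extends subharmonically across $Z$, and is locally bounded. Part (a) is proved.

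The line $\ell_q$ is non-jumping when the $a_j$ are regular at $q$, since $f$ is then a global frame on it. Conversely, on a non-jumping line $S$ is a basis of the fiber of $\Lambda_P$, and so the $a_j$ are regular. This gives the statement about strands in (c).

\subsection*{Which Instantons Occur}

\begin{corollary}
An $SU(L)$ instanton is the limit $A_+$ of a model monopole, for some $m$, if and only if none of the lines $p=\mathrm{const}\neq0$ is a jumping line.
\end{corollary}
\begin{proof}
The frame $e$ trivializes $\E_P$ on each of these lines. Conversely, suppose $\E$ is trivial on all of them. Extend a unitary basis of the fiber at $[0:1:0]$ along each line and along $\ell_\infty$. This gives an algebraic frame $e$ on $\{z_2\neq0\}$. Uniformly in $q$, its Gram matrix tends to $1$ as $p\to\infty$, and is bounded above and below on $|p|=1$. For large $m$ and $N$, the bundle $E^+=p^m\E|_{\C^2}$ satisfies $p^N\Oo^L\subset E^+\subset\Oo^L$. The construction of $P$ above used only these properties, and its frames $e,f$ identify $\E$ with $\E_P$.
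\end{proof}

\section{Five Dimensions}\label{S:Five}

Put $h_j=c_jy^{m-1-2j}$, where $c_j=\prod_{i=1}^ji(m-i)$, and let $\hat S=(h_j^{-1/2}\varphi^j\sigma_i)_{j<m}$. For $P=p^m$, the metric that makes $\hat S$ orthonormal is the Nahm pole of Section~\ref{S:HW}.

\subsection*{Small Sections}

Assume (N1). For $X=y^{-(m-1)/2}v$, the equation $\D_3v=0$ reads
\[
\partial_yX=\left(\frac{t_0-(m-1)/2}{y}+O\big(y^{-1}(y/\delta)^\epsilon\big)\right)X .
\]
The leading matrix is nonpositive and annihilates $\omega_0\otimes e_i$. By Gronwall's inequality, transport in the direction of increasing $y$ is uniformly bounded within the collar.

Let $X^\eta$ be the solution equal to $\omega_0\otimes e_i$ at $y=\eta$. Gronwall's inequality also gives $X^\eta-\omega_0\otimes e_i=O((y/\delta)^\epsilon)$ for $y\geq\eta$. So $X^\eta$ converges locally uniformly as $\eta\to0$, to the unique solution that tends to $\omega_0\otimes e_i$. This defines $\sigma_i$. Since $[\D_1,\D_3]=0$, the section $\D_1X^\eta$ solves the same equation, with initial value $2A_{\bar q}(\eta)\,\omega_0\otimes e_i\to0$. Hence $\D_1\sigma_i=0$. Applying powers of $y\varphi$, we find that in the frame of (N1)
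\begin{equation}\label{E:frame}
\hat S=1+O((y/\delta)^\epsilon).
\end{equation}

Now assume (N2) and (N3) as well. The $\D_3$-parallel sections form a holomorphic bundle $\Lambda$ on $\C$, containing the $\sigma_i$. By \eqref{E:frame}, $\det S$ vanishes only in $Q$. So there is a relation
\[
\varphi^m\sigma+\sum_{j<m}\varphi^j\sigma\,a_j(q)=0,\qquad \sigma=(\sigma_1,\dots,\sigma_L),
\]
with meromorphic $a_j$. For large $q$ the function $\delta$ is constant. Evaluating (N1) and \eqref{E:frame} at a fixed small $y$ then shows that the $a_j$ are bounded at infinity.

The characteristic polynomial of $\varphi$ is $\det P$. It is independent of $y$, and $\varphi\to0$ as $y\to\infty$, so it equals $p^n$. Thus $P\in\mathcal P$ and $\Lambda$ is a lattice. The statements in (b) about charge and nondegeneracy now follow from the definitions.

\subsection*{Uniqueness}

Two knot solutions with the same $(P,\Lambda)$ are metrics on the same system. Their distance $u$ is subharmonic, and by \eqref{E:frame} it is $O((y/\delta)^\epsilon)$ in a common collar. By (N2), $|\partial_yu|\leq C(1+|\log y|)/y$. Hence
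\[
u\leq C\big(1+\log^2\varrho+\log^2(1+y)\big).
\]
Extended by zero to $y\leq0$, the function $u$ is subharmonic off $Q\times\{0\}$. Let $R_b$ be the distance to $(q_b,0)$, for $q_b\in Q$. The mean value inequality gives $u=O(\log^2R_b)$ near that point, and sublinear growth at infinity.

For each $\eta>0$, the Phragm\'en-Lindel\"of theorem for the half-space now gives $u\leq\eta\sum_bR_b^{-1}$. So $u=0$. The framings agree by \eqref{E:frame}.

\subsection*{Existence}

Let $(P,\Lambda)$ be given, and let $Q$ consist of the zeros $q_b$ of $\det S$, with multiplicities $k_b$. The bundle $\Lambda\to\PP^1$ has sections that span it generically. Its line bundle summands therefore have nonnegative degree, and it is globally generated. Choose global generators $T_\alpha$ that include the $\varphi^m\sigma_i$. Define a metric $K$ by
\[
K^{-1}=\sum_{i,\ j<m}h_j^{-1}(\varphi^j\sigma_i)(\varphi^j\sigma_i)^*+\sum_{\alpha,\ l<n}y^{m+1+2l}(\varphi^lT_\alpha)(\varphi^lT_\alpha)^* .
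\]

This is the quotient metric from a trivial bundle with one basis vector for each term, and with a diagonal metric whose entries are constant multiples of powers of $y$. The field $\varphi$ lifts to a constant shift operator there, of norm $O(1/y)$. By (F3), $\mu(K)\leq Cy^{-2}$. For the same reason, the $y$-independent metric $K(\cdot,y_0)$ has $\mu\leq Cy_0^{-2}$.

Choose $N\geq1$ so that the coefficients of all $\varphi^lT_\alpha$ in the frame $S$ are $O(\varrho^{-N})$, and set $\vartheta=y/\varrho^N$. For $\vartheta\leq1$, in the frame $\hat S$, we have
\[
K=1+O(\vartheta^2),\qquad y\varphi=t_-+O(\vartheta).
\]
The same bounds hold for the scaled derivatives $(y\nabla)^i$ of the errors. Comparison with the Nahm pole gives $\mu(K)=O(\vartheta y^{-2})$ there. Thus
\begin{equation}\label{E:error}
\mu(K)\leq Cy^{-2}\min(1,\vartheta).
\end{equation}

Since $\log(R_b+y)$ is harmonic, the formula
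\[
|\det S|_D^2=\Big(\prod_{j<m}c_j\Big)^L\prod_b\left(\frac{|q-q_b|}{R_b+y}\right)^{2k_b}
\]
defines a smooth solution $D$ on $\det\Lambda$. For $\vartheta\leq1$ we have $\log(\det K/D)=O(\vartheta)$. At $y=1$ both $\det K$ and $D$ are continuous metrics over $\PP^1$, and the $y$-derivatives of their logarithms are $O(1/y)$. So $\log(\det K/D)=O(1+|\log y|)$ everywhere.

To build a barrier, let $R_b'$ be the distance to $(q_b,-1)$, and put
\[
\tau=\prod_b\frac{R_b+y}{R_b'+y+1},\qquad\theta=\frac{y}{\tau^{2N}},\qquad w=\log(1+\theta^\gamma).
\]
The function $\log\tau$ is harmonic, so $\Delta\log\theta=-y^{-2}$. Also $|\nabla\log\theta|\leq C_0/y$ for some $C_0\geq1$. With $\gamma=1/(2C_0^2)$, the chain rule gives
\[
-\Delta w\geq\frac{\gamma}{2y^2}\,\frac{\theta^\gamma}{1+\theta^\gamma}.
\]
Now $\tau$ is comparable to $\min(1,\varrho+y)$. Hence $\theta\geq c\vartheta$ when $\vartheta\leq1$, and $\theta\geq c\max(y,1/y)$ when $\vartheta\geq1$. Together with \eqref{E:error}, this shows that a large multiple of $w$ satisfies the hypotheses of Lemma~\ref{L:exist}. Bounding $w$ from above, we obtain a solution $H$ with
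\begin{equation}\label{E:close}
d(H,K)\leq C\min\big(1+|\log y|,\ (y/\delta)^\gamma\big),\qquad\delta=\varrho^{2N}.
\end{equation}

\subsection*{Boundary Behavior}

We first check (N2). On a ball of radius $y_0/2$ centered at height $y_0$, the metric $K$ is at bounded distance from $K(\cdot,y_0)$. Lemma~\ref{L:higgs} and \eqref{E:close} then give $|\psi|\leq C(1+|\log y|)/y$. Since $\varphi$ is holomorphic and nilpotent, the Bochner formula gives
\[
\Delta\log|\varphi|^2\geq|[\varphi,\varphi^\dagger]|^2/|\varphi|^2\geq c|\varphi|^2 .
\]
On a ball of radius $\rho$ with radial coordinate $\zeta$, the function $12\rho^2/(c(\rho^2-\zeta^2)^2)$ satisfies the opposite inequality and blows up at the boundary. The maximum principle yields $|\varphi|\leq C/y$.

Next, let $G$ be the Gram matrix of $\hat S$ with respect to $H$. By \eqref{E:close}, $G-1=O((y/\delta)^\gamma)$ in the collar. On balls of radius $y/2$, the rescaled form of (F2) bounds $(y\nabla)^2G$. Interpolation gives $y\nabla G=O((y/\delta)^{\epsilon})$ with $\epsilon=\gamma/2$. In the unitary frame $\hat SG^{-1/2}$ this is the inequality of (N1), and $A_{\bar q}=G^{1/2}\partial_{\bar q}G^{-1/2}$.

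It remains to show that $\partial_qG\to0$. Work in a small half-ball about a boundary point outside $Q$, in the frame $S$. For small $\eta\in\C$ put $H^\eta(q,y)=H(q+\eta,y)$. This solves the equation with $\varphi(q+\eta)$ in place of $\varphi(q)$. The difference of these two fields has norm $O(|\eta|)$, so $\mu(H^\eta)=O(|\eta|/y)$. By Lemma~\ref{L:comp}, $u=d(H,H^\eta)$ satisfies $\Delta u\geq-C|\eta|/y$. It also tends to zero at $y=0$, and the gradient bound gives $u\leq C|\eta|y^{\epsilon-1}$.

For large $C'$, the function $\max(0,u-C'|\eta|y^{1/2})$, extended by zero to $y\leq0$, is therefore subharmonic with integral $O(|\eta|)$. It is thus $O(|\eta|)$ on a smaller ball. Since it vanishes at $y=0$, comparison with a harmonic function shows that it is $O(|\eta|y)$ on a still smaller one. Dividing by $|\eta|$, we get $\partial_qG=O(y^{1/2})$.

So (N1) holds. The small sections are the given $\sigma_i\in\Lambda$, which gives (N3) and shows that the data of $H$ are $(P,\Lambda)$. This proves (b), and (c) follows from (a) and (b). \qed

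\section{Conclusions and Open Questions}

For straight static knots and equal Nahm blocks, the dictionary of \cite{Ch} holds as a bijection, and the knot charge is the instanton number. The theorem also locates the strands, as jumping lines of the instanton. A degenerate knot solution $(P,\Lambda)$ still determines the monopole of $P$, whose instanton number is smaller than the knot charge by $\dim\Lambda/\Lambda_P$. It is natural to read this difference as instantons of zero size, although our proofs do not use that reading.

The full conjecture remains open. We have not treated curved knots or time dependence, where the complex form \eqref{E:main} is unavailable, so nothing is claimed about Khovanov homology. Nor have we treated blocks of unequal size. For those the Higgs field at infinity is not central, and the boundary condition (M1) must be replaced. Finally, our bijection passes through holomorphic data, and it would be interesting to know whether an integral transform realizes it.

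\end{document}
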